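\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The threshold for polymorphism-homogeneity]{On the arity threshold for polymorphism-homogeneity and the generation of clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A finite relational structure is $k$-polymorphism-homogeneous if each of its $k$-ary partial polymorphisms is the restriction of a polymorphism. Pech and Pech proved that, for structures with $n$ elements and relations of arity at most $d$, this property for $k=n^d$ implies it for all $k$. We determine the least number that can replace $n^d$, for all but finitely many pairs $(n,d)$. Outside an explicit finite set of pairs, it is $d+1$ for $n=2$, it is $d+\max_{j<d}\binom dj((n-1)^j-1)$ for $3\le n\le d+1$, and it is $(n-1)^d-1$ for $n\ge d+2$. For binary structures we find it for every $n$. The same proof gives the arity needed to generate the clones with a $(d+1)$-ary near unanimity function on $n\ge3$ elements, again with finitely many exceptions; Kerkhoff had determined this arity for $n$ exponentially large in $d$. Finally, we show that polymorphism-homogeneity of structures of bounded arity can be tested in polynomial time.
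\end{abstract}
\maketitle

\section{Introduction}
A finite relational structure is called $k$-polymorphism-homogeneous if all its $k$-ary partial polymorphisms can be completed to polymorphisms, and polymorphism-homogeneous if this is so for every $k$. The case $k=1$ is the homomorphism-homogeneity of Cameron and Ne\v{s}et\v{r}il \cite{CN}. The general notion was studied systematically by Ch.~Pech and M.~Pech \cite{PP}, who related it to quantifier elimination for primitive positive formulae. Later work concerns, among other things, tournaments \cite{FPP} and universal algebraic geometry \cite{TW}.

For a finite structure it suffices to check a single arity. Let $\kappa_d(n)$ be the least $k$ such that every $k$-polymorphism-homogeneous structure with $n$ elements and with relations of arity at most $d$ is polymorphism-homogeneous. In \cite[Thm.~5.4]{PP} the bound $\kappa_d(n)\le n^d$ is derived from the Baker--Pixley theorem \cite{BP}, and it is concluded that polymorphism-homogeneity of finite structures is decidable. We know of no later improvement of this bound.

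A parallel question has a longer history in clone theory. Let $\lambda_d(n)$ be the least $k$ such that every clone on an $n$-element set with a $(d+1)$-ary near unanimity function is generated by its $k$-ary members. Lakser \cite{La} proved $\lambda_2(n)=n(n-2)$ for $n\ge5$, and Kerkhoff and Zhuk \cite{KZ} found the values $3,5,8$ for $n=2,3,4$. Kerkhoff \cite{Ke} proved $\lambda_d(n)\ge(n-1)^d-1$ for $n\ge3$, with equality if $n\ge(d-1)2^d+d+1$. An overview is given in \cite{Gr}.

In this paper we show that both questions are governed by the following function, defined for $n\ge3$ and $d\ge2$:
\begin{equation}\label{F}
F(n,d)=\begin{cases}
(n-1)^d-1 & \text{if } n\ge d+2,\\[1mm]
\displaystyle d+\max_{1\le j<d}\binom dj\big((n-1)^j-1\big) & \text{if } n\le d+1.
\end{cases}
\end{equation}
Namely, $\kappa_d(n)$ and $\lambda_d(n)$ are always at least $F(n,d)$, and
\[\kappa_d(n)=\lambda_d(n)=F(n,d)\qquad\text{whenever } n>10d \text{ or } d\ge10^6.\]
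We also determine $\kappa_d(2)$ and $\kappa_2(n)$ without any restriction. For the finitely many pairs with $3\le d<10^6$ and $3\le n\le10d$ we prove only the lower bound. The formula has at least one true exception, as $\kappa_2(3)=5$ and $F(3,2)=4$.

In Section~\ref{sec3} we translate the problem into one about generating sets of invariant relations, and we construct the extremal examples. Section~\ref{sec4} contains the matching upper bound. Its main step shows that a near unanimity function with a very large independent set must induce a flat semilattice, after which a Sperner-type argument applies. The results are put together in Section~\ref{sec5}, see Theorem~\ref{main} and Corollary~\ref{clones}. In Section~\ref{sec6} decidability is improved to decidability in polynomial time, for each fixed $d$.

\section{Preliminaries}
Throughout, $A$ is a set with $n\ge2$ elements, $q=n-1$, $d\ge2$, and $[m]=\{1,\dots,m\}$. For a tuple $x$, we write $x_I$ for its restriction to a set $I$ of coordinates, and $x[i\to a]$ for the result of replacing its $i$-th entry by $a$. Functions act on tuples coordinatewise.

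\subsection*{Polymorphisms and invariant relations}
A $k$-ary \emph{partial polymorphism} of a structure $\bA$ on $A$ is a homomorphism from a substructure of $\bA^k$ to $\bA$. The total ones form the clone $\Pol(\bA)$. A function $g$ of arity at least three is a \emph{near unanimity function} if it returns $a$ whenever all its arguments, with at most one exception, equal $a$.

The \emph{matrix} of a nonempty set $\tau\subseteq A^m$ has the tuples of $\tau$ as its columns. For a clone $C$, let $\sg\tau_C$ be the least $C$-invariant relation containing $\tau$. Its tuples are obtained by applying the $|\tau|$-ary members of $C$ to the rows of the matrix. The least size of a generating set of a $C$-invariant relation $\varrho$ is denoted by $\gen_C(\varrho)$. If $C$ is generated by $g$, we write $\sg\tau_g$ and $\gen_g(\varrho)$. Clearly $\gen_C(\varrho)\le\gen_g(\varrho)$ for $g\in C$. Relations that are primitively positively (pp-) definable from $C$-invariant relations are $C$-invariant.

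We use three facts about finite structures. The first two are Propositions~2.2 and~5.1 of \cite{PP}, and the third restates the definition.
\begin{itemize}
\item[(P1)] $(k+1)$-polymorphism-homogeneity implies $k$-polymorphism-homogeneity.
\item[(P2)] A $(d+1)$-polymorphism-homogeneous structure with relations of arity at most $d$ has a $(d+1)$-ary near unanimity polymorphism.
\item[(P3)] Sending the $i$-th row of the matrix of $\tau$ to $b_i$ defines a partial polymorphism if and only if $b$ satisfies every atomic formula, equalities included, that holds for all tuples of $\tau$.
\end{itemize}

\subsection*{Essential tuples}
Following Zhuk \cite{Zh}, we call $b$ \emph{essential} for $\varrho\subseteq A^m$ if $b\notin\varrho$, but for each $i$ there is an $a$ with $b[i\to a]\in\varrho$. If in addition $\varrho$ is maximal among the $C$-invariant relations that omit $b$, we call $(\varrho,b)$ a \emph{critical pair} of $C$. The next lemma is a form of the Baker--Pixley theorem.

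\begin{lemma}\label{BPlemma}
Let $C$ be a clone with a $(d+1)$-ary near unanimity function $g$.
\begin{enumerate}
\item A $C$-invariant relation with an essential tuple has arity at most $d$.
\item If a partial function $f$ has no extension in $C$, then its domain contains tuples $r_1,\dots,r_m$, $m\le d$, such that $(f(r_1),\dots,f(r_m))$ is essential for $\sg\tau_C$, where $\tau$ is the set of columns of the matrix with rows $r_1,\dots,r_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $g$ maps $d+1$ tuples $b[i\to a_i]$ with distinct indices $i$ to $b$. For (2), take a minimal subset of the domain on which no member of $C$ agrees with $f$, and apply (1).
\end{proof}

\subsection*{The flat order}
Let $n\ge3$ and fix an element $0\in A$. For $x,y\in A^d$ put $x\le y$ if $x_i\in\{0,y_i\}$ for all $i$. The \emph{rank} $|x|$ is the number of nonzero entries of $x$. The number of tuples of rank $j$ is
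\[w_j=\binom dj q^j,\qquad\text{and we put}\quad W=\max_j w_j,\quad F=F(n,d).\]
We have $w_j/w_{j-1}=q(d-j+1)/j$. Hence $W=w_d$ for $n\ge d+1$, and the maximum is attained at some $j<d$ exactly if $n\le d+1$. It follows that $W-2^d\le F\le W$, with $F=W$ for $n=d+1$ and $F=W-1$ for $n\ge d+2$. Also $F\ge d+1$.

A uniformly random maximal chain of $A^d$ contains $x$ with probability $1/w_{|x|}$. So it meets an antichain $\tau$ with probability
\begin{equation}\label{LYM}
\sum_{x\in\tau}\frac1{w_{|x|}}\le1.
\end{equation}
This is Lubell's argument \cite{Lu}. We shall also need that
\begin{equation}\label{Wlow}
W/n^d\ge(1+12d/n)^{-1/2}.
\end{equation}
To see this, add an independent uniform variable on $[0,1]$ to the rank of a random tuple. The sum has variance at most $d/n+1/12$ and a density bounded by $\omega=W/n^d$. Every such density has variance at least $1/(12\omega^2)$.

\section{Polymorphism-homogeneity and generating sets of relations}\label{sec3}
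\subsection*{From structures to critical pairs and back}
\begin{proposition}\label{reduction}
Let $k\ge d+1$. If $\kappa_d(n)>k$, then some clone $C$ on $A$ with a $(d+1)$-ary near unanimity function has a critical pair $(\varrho,b)$ with $\gen_C(\varrho)>k$.
\end{proposition}
\begin{proof}
Let $\bA$ have relations of arity at most $d$ and be $k$-polymorphism-homogeneous, but not polymorphism-homogeneous. By (P1) and (P2), $C=\Pol(\bA)$ contains a $(d+1)$-ary near unanimity function. Apply Lemma~\ref{BPlemma} to a partial polymorphism without an extension. We obtain a set $\tau$ and a tuple $b$ that is essential for $\sg\tau_C$ and satisfies all atomic formulae true on $\tau$. Enlarge $\sg\tau_C$ to a maximal $C$-invariant relation $\varrho$ omitting $b$.

Suppose that $\varrho=\sg{\tau'}_C$ with $|\tau'|\le k$. An atomic formula true on $\tau'$ is true on $\varrho\supseteq\tau$, and hence for $b$. By (P3) and (P1) we get $b\in\sg{\tau'}_C$, a contradiction.
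\end{proof}

\begin{proposition}\label{converse}
Let $C$ be a clone on $A$ with a $(d+1)$-ary near unanimity function. Let $(\varrho,b)$ be a critical pair of $C$ such that $b$ is constant and $\varrho\subseteq A^d$ is invariant under permutations of coordinates. If $\varrho$ is pp-definable from the other $C$-invariant relations of arity at most $d$, then $\kappa_d(n)\ge\gen_C(\varrho)$.
\end{proposition}
\begin{proof}
Let $\bA$ be the structure formed by these other relations, and let $k<\gen_C(\varrho)$. If $m\le d$ and $\tau\subseteq A^m$ has at most $k$ elements, then $\sg\tau_C$ is a relation of $\bA$. So, by Lemma~\ref{BPlemma}, every $k$-ary partial polymorphism of $\bA$ has an extension in $C\subseteq\Pol(\bA)$.

It remains to show that $\bA$ is not polymorphism-homogeneous. Consider an atomic formula in the variables $x_1,\dots,x_d$ that is true on $\varrho$. If it is an equality, then $b$ satisfies it because $b$ is constant. If it omits a variable, then $b$ satisfies it because $b$ is essential. Otherwise it applies a $d$-ary relation $R\ne\varrho$ to a permutation of the variables. Then $R\supsetneq\varrho$ by symmetry, and $b\in R$ by maximality. By (P3), a partial polymorphism maps the rows of the matrix of $\varrho$ to the entries of $b$. It has no extension, since all polymorphisms preserve $\varrho$.
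\end{proof}

\subsection*{Relations with many generators}
Functions that vanish outside the rows of a given matrix are the usual tool for lower bounds on the arity of generators of clones; cf.\ \cite{La,Ke,Gr}. For $j=1$, the relation used below occurs in \cite[Thm.~4.1]{Gr}.

\begin{proposition}\label{lower}
For all $n\ge3$ and $d\ge2$ we have $\kappa_d(n)\ge F$ and $\lambda_d(n)\ge F$. Moreover, $\kappa_2(3)\ge5$.
\end{proposition}
\begin{proof}
Let $A=\{0,1,\dots,q\}$ and $b=(1,\dots,1)\in A^d$. Let $g$ be the $(d+1)$-ary near unanimity function that returns $0$ unless $d$ of its arguments agree. If $g$ is applied to $d+1$ tuples from $A^d$, then in each nonzero coordinate of the result at most one of them deviates from it. So the result lies below one of the arguments, and $g$ preserves every down-set of $A^d$.

Fix $j\in[d]$ and consider the symmetric down-set
\[\varrho=\{x\in A^d\mid |x|\le j\text{ or }x\le b\}\sm\{b\}.\]
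The tuple $b$ is essential for $\varrho$. Let $\mu$ be the number of maximal elements of $\varrho$. For $j=d$ we have $\mu=q^d-1$. For $j<d$ the maximal elements are the $d$ tuples $b[i\to0]$ and the tuples of rank $j$ not below $b$, so $\mu=d+\binom dj(q^j-1)$. It suffices to prove that $\mu$ is a lower bound.

For $t\in A^d\sm\varrho$ let $r_1,\dots,r_d$ be the rows of the matrix of $\varrho\cup\{t\}$. We define a function $h_t$ of arity $|\varrho|+1$, which is $0$ except as follows.
\begin{itemize}
\item If $j\ne d-1$, let $\pi$ be the transposition of $1$ and $2$, and put $h_t(r_i)=1$ and $h_t(\pi r_i)=2$. The columns $b[i\to0]$ show that these $2d$ arguments are distinct. Both $g$ and $h_t$ preserve the graph of $\pi$.
\item If $j=d-1$, let $\theta=\{(x,y)\mid x=0\text{ or }y=1\}$. Put $h_t(r)=1$ if, for some $i$, either $r=r_i$ or $(r_i,r)\in\theta$ coordinatewise. As $\theta$ is transitive, $h_t$ preserves $\theta$. So does $g$, since a nonzero value of $g$ requires $d$ nonzero arguments.
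\end{itemize}

We claim that $h_t$ preserves every down-set $\eta\subseteq\varrho$. Apply $h_t$ to the rows of a matrix with columns in $\eta$, and call the result $v$. If $v_k\ne0$, then the $k$-th row arises from some $r_{\alpha(k)}$, and it has the entry $v_k$ wherever $r_{\alpha(k)}$ has the entry $1$. If some $i\in[d]$ is not a value of $\alpha$, then $v$ lies below the column in the position of $b[i\to0]$, so $v\in\eta$. Otherwise $\alpha$ is a permutation of $[d]$. Then for $j\ne d-1$ the matrix has $|\varrho|+1$ distinct columns, and for $j=d-1$ its column in the position of $t$ has rank $d$. Both are impossible.

Let $C$ be generated by $g$ and all $h_t$. Then $\varrho$ is $C$-invariant and $b\in\sg{\varrho\cup\{t\}}_C$ for all $t\notin\varrho$, so $(\varrho,b)$ is critical. For each maximal element $s$ of $\varrho$, the relation $\varrho\sm\{s\}$ is $C$-invariant. Hence $\gen_C(\varrho)\ge\mu$. If $j\neq d-1$, then $\pi\varrho$ is $C$-invariant and different from $\varrho$, and together with the graph of $\pi$ it pp-defines $\varrho$. If $j=d-1$, then $\varrho$ is defined by
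\[\exists y\ \big((x_1,y)\in\theta\ \land\ (y,x_2,\dots,x_d)\in\varrho\sm\{(2,\dots,2,0)\}\big).\]
Proposition~\ref{converse} gives $\kappa_d(n)\ge\mu$.

Next, let $f$ be $1$ on the rows of the matrix of $\varrho$ and $0$ elsewhere. Then $f$ does not preserve $\varrho$. By the argument for the claim, it preserves every down-set $\eta\subsetneq\varrho$. Any fewer than $\mu$ tuples of $\varrho$ lie in such a down-set. So in the clone generated by $f$ and $g$, all functions of arity less than $\mu$ preserve $\varrho$. Thus $\lambda_d(n)\ge\mu$.

Finally, let $n=3$ and $j=d=2$. Then $\varrho=A^2\sm\{b\}$, and Proposition~\ref{converse} applies already to the clone generated by $g$. The relation $\varrho\sm\{s\}$ is $g$-invariant for the three maximal elements $s$, and also for $s=(1,0)$ and $s=(0,1)$. For instance, $\varrho\sm\{(1,0)\}$ says that $x_1=1$ implies $x_2=2$. So $\gen_g(\varrho)\ge5$.
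\end{proof}

\section{Bounding the number of generators}\label{sec4}
In this section $n\ge3$, $d\ge3$, and $g$ is an arbitrary $(d+1)$-ary near unanimity function on $A$. We put $\ell=\lceil(d+1)/2\rceil$, so that $\ell<d$, and
\[x\circ y=g(\underbrace{x,\dots,x}_{\ell},y,\dots,y).\]
This operation is idempotent. We call it \emph{flat with zero $z$} if $x\circ y=z$ for all $x\ne y$. An \emph{$x$-term} is a term $p(x,y)$ built from $\circ$ in which $x$ occurs.

\subsection*{The binary operation}
\begin{lemma}\label{absorb}
Let $t$ be essential for a $g$-invariant relation $R\subseteq A^I$. Let $J\subseteq I$ with $|J|\ge\ell$, and let $N=\{x\in R\mid x_J=t_J\}$.
\begin{enumerate}
\item If $x,y\in N\cup\{t\}$ are not both equal to $t$, then $x\circ y\in N$.
\item If $s\in N$ and $p$ is an $x$-term, then $p(s,t)\ne t$.
\item If $|I|>\ell$ and some $x$-term satisfies $p(a,0)=0$ for all $a\in A$, then $t$ has no entry $0$.
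\end{enumerate}
\end{lemma}
\begin{proof}
In $x\circ y$, at most $\ell$ arguments of $g$ equal $t$. Replace them by tuples $t[j\to a_j]\in R$ with distinct $j\in J$. In each coordinate from $J$ at most one argument now differs from $t$, and the other coordinates are unchanged. So the value is the same, and it lies in $R$. This proves (1). By induction on $p$ we get $p(s,t)\in N$, which gives (2). If $t_i=0$ in (3), apply (2) with $J=I\sm\{i\}$ and $s=t[i\to a_i]$.
\end{proof}

\begin{lemma}\label{dichotomy}
There is an $x$-term $p$ for which one of the following holds.
\begin{itemize}
\item[(a)] There is an element $0$ with $p(a,0)=0$ for all $a\in A$.
\item[(b)] There is a map $\sigma:A\to A$ without fixed points such that $p(a,\sigma a)=\sigma a$ for all $a$, and no element lies in all of the sets $\{a,\sigma a\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p(x,y)=x\circ(x\circ\dots(x\circ y)\dots)$, with $n!$ occurrences of $x$. Then $p(a,p(a,c))=p(a,c)$. If some $a$ satisfies $p(a,c)=a$ for all $c$, then (a) holds for the $x$-term $p(y,x)$. Otherwise choose $\sigma a\ne a$ of the form $p(a,c)$, for every $a$. Then $p(a,\sigma a)=\sigma a$. If an element $0$ lies in all sets $\{a,\sigma a\}$, then $\sigma a=0$ for $a\ne0$, and (a) holds. If not, (b) holds.
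\end{proof}

\subsection*{Certificates}
Let $\tau\subseteq A^d$ have at least two elements, and put $R_t=\sg{\tau\sm\{t\}}_g$ for $t\in\tau$. If $t\notin R_t$, we fix a minimal set $I_t\subseteq[d]$ such that $t_{I_t}$ is not in the projection of $R_t$ to $I_t$. We call it the \emph{certificate} of $t$. Then $t_{I_t}$ is essential for this projection, and no other member of $\tau$ agrees with $t$ on $I_t$. The set $\tau$ is \emph{independent} if $t\notin R_t$ for all $t\in\tau$. Every minimal generating set is independent.

A \emph{line} in direction $i$ is a set $\{x[i\to a]\mid a\in A\}$, and $a$ is the \emph{value} of the point $x[i\to a]$ on it. A point $t$ of an independent set $\tau$ is \emph{regular} if $|I_t|>\ell$. It is \emph{linked} if every line through $t$ contains another point of $\tau$. If the line in direction $i$ does so, then $i\in I_t$. Hence linked points are regular.

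\begin{lemma}\label{few}
An independent set $\tau$ has at most $\sum_{j\le h}w_j$ points $t$ with $|I_t|\le h$.
\end{lemma}
\begin{proof}
The indicator function of $\{x\mid x_{I_t}=t_{I_t}\}$ is $1$ at $t$ and $0$ on $\tau\sm\{t\}$. So these functions are linearly independent over $\mathbb R$. For $|I_t|\le h$ they lie in the span of the indicator functions of the sets $\{x\mid x\ge y\}$ with $|y|\le h$.
\end{proof}

\begin{lemma}\label{forbidden}
Let $\tau$ be independent and $z\in A$. If $\circ$ is not flat with zero $z$, then there is a set $T\subseteq A\sm\{z\}$ with $2\le|T|\le3$ such that no line contains regular points with all values from $T$.
\end{lemma}
\begin{proof}
Choose $x\ne y$ with $e:=x\circ y\ne z$. If possible take $x,y\ne z$, and put $T=\{x,y,e\}$. Otherwise all products of distinct elements of $A\sm\{z\}$ equal $z$. In that case let $T$ be a two-element subset of $A\sm\{z\}$ containing $\{x,y,e\}\sm\{z\}$.

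Suppose that a line in direction $i$ contains regular points with all values from $T$, and let $t$ be the one with value $e$. Then $i\in I_t$. Let $N$ be the set of all $a$ for which $t_{I_t}[i\to a]$ is in the projection of $R_t$. We have $T\sm\{e\}\subseteq N$ and $e\notin N$. By Lemma~\ref{absorb}(1), products of distinct elements of $N\cup\{e\}$ lie in $N$. In the second case this gives $z\in N$. So in both cases $x,y\in N\cup\{e\}$, whence $e=x\circ y\in N$, a contradiction.
\end{proof}

\subsection*{Large independent sets}
For $B\subseteq A$, a \emph{$B$-box} of dimension $m$ is obtained by letting $m$ coordinates range over $B$ and fixing each of the others at an element of $A\sm B$. The $B$-boxes partition $A^d$.

\begin{lemma}\label{largen}
Let $n>10d$ and let $\tau\subseteq A^d$ be independent with $|\tau|>F$. Then $\circ$ is flat, and no coordinate is constant on $\tau$.
\end{lemma}
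\begin{proof}
Put $u=d/n$. We have $|\tau|\ge q^d\ge(1-u)n^d>n^{d-1}$, which gives the second assertion. A point of $\tau$ that is not linked lies on a line whose other $q$ points are outside $\tau$. As every point lies on $d$ lines, there are at most $(d/q)|A^d\sm\tau|$ such points. So the proportion $\gamma$ of tuples in $A^d$ that are not linked points of $\tau$ satisfies $\gamma\le u(1+d/q)$.

Suppose that $\circ$ is not flat. For each $z$, Lemma~\ref{forbidden} gives a set $T_z$. Let $T$ be one of them. If some $T_z$ is disjoint from $T$, put $B=T\cup T_z$. Otherwise put $B=T\cup\bigcup_{z\in T}T_z$. Then $|B|\le9$, and on every line at least two elements of $B$ are not values of linked points. Enlarge $B$ to nine elements. In each $B$-box of positive dimension, at least $2/9$ of the tuples are not linked points. Hence
\[\gamma\ge\tfrac29\big(1-(1-9/n)^d\big)\ge\tfrac29(1-e^{-9u})\ge2u-9u^2.\]
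The two estimates give $1\le9u+d/q<10d/q\le1$, a contradiction.
\end{proof}

Now suppose that $n\le10d$ and $d\ge10^6$. Put $\eps=e^{-d/1000}$ and $\omega=W/n^d$. Then $\eps\le e^{-1000}$ and $20d^3\eps<1$. We use Hoeffding's inequality \cite{Ho}: a binomial variable with $d$ trials deviates from its mean by at least $cd$ in a given direction with probability at most $e^{-2c^2d}$. The rank of a random tuple has mean at least $2d/3$. Together with \eqref{Wlow} this yields
\begin{equation}\label{estimates}
\sum_{j\le0.6d}w_j\le\eps n^d,\qquad 2^d\le\eps n^d,\qquad \omega\ge\sqrt{\frac n{22d}}\ge\frac1d.
\end{equation}

\begin{lemma}\label{larged}
Let $n\le10d$ and $d\ge10^6$, and let $\tau\subseteq A^d$ be independent with $|\tau|>F$. Then $\circ$ is flat, and no coordinate is constant on $\tau$.
\end{lemma}
\begin{proof}
Let $\tau'$ be the set of all $t\in\tau$ with $|I_t|>0.6d$. Its points are regular. By Lemma~\ref{few}, \eqref{estimates} and $F\ge W-2^d$, its density $\delta=|\tau'|/n^d$ satisfies
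\begin{equation}\label{dense}
\delta\ge\omega-2\eps\ge\frac1{2d}.
\end{equation}
We consider the two cases of Lemma~\ref{dichotomy}.

\smallskip
\emph{Case (a).} Use the flat order with respect to the given element $0$. By Lemma~\ref{absorb}(3), a point $t\in\tau'$ has no entry $0$ in $I_t$. So every $s\ge t$ agrees with $t$ on $I_t$, and $\tau'$ is an antichain. By \eqref{LYM}, a random maximal chain misses $\tau'$ with probability at most $1-\delta/\omega\le2d\eps<1/(dq)$.

Fix a coordinate and write it last. A maximal chain of $A^d$ is given by a maximal chain $y_0<\dots<y_{d-1}$ of $A^{d-1}$, by one of $q$ values for the last coordinate, and by one of $d$ steps at which this value appears. So we can choose $y_0,\dots,y_{d-1}$ such that all $dq$ corresponding chains meet $\tau'$.

If $(y_j,0)\in\tau'$ for some $j$, then $j\ge1$, because $\tau'$ is an antichain with more than one element. If there is no such $j$, put $j=d$. For $a\ne0$ consider the chain
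\[(y_0,0)<\dots<(y_{j-1},0)<(y_{j-1},a)<\dots<(y_{d-1},a).\]
It can meet $\tau'$ only in $(y_{j-1},a)$. For $j=d$ this is clear, and for $j<d$ all its other members are strictly comparable with $(y_j,0)$. Thus some line in the chosen direction contains regular points with all nonzero values. So this coordinate is not constant on $\tau$, and $\circ$ is flat by Lemma~\ref{forbidden}.

\smallskip
\emph{Case (b).} We show that this case contradicts \eqref{dense}. Call the sets $\{a,\sigma a\}$ \emph{edges}, and put $k=\lfloor d/20\rfloor$. As $0.6d-k\ge\ell$, Lemma~\ref{absorb}(2), applied to the projection of $R_t$ to $I_t$, gives:
\begin{itemize}
\item[($*$)] there are no distinct $s,t\in\tau'$ that differ in at most $k$ coordinates and satisfy $t_i\in\{s_i,\sigma s_i\}$ for all $i$.
\end{itemize}
From this we obtain:
\begin{itemize}
\item[($**$)] if $\sigma B\subseteq B$, if $m\le k$ coordinates range over $B$, and if the others are fixed, then the resulting set contains at most $(|B|-1)^m$ points of $\tau'$.
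\end{itemize}
This is the linear algebra bound on Sperner capacity of Blokhuis and Alon \cite{Bl,Al}, whose proof we recall. Identify the set with $B^m$, and assign to $s\in\tau'$ the function $\bigotimes_i(\chi_{s_i}-\chi_{\sigma s_i})$ on $B^m$, where $\chi_a$ is the indicator function of $a$. By ($*$) it is $1$ at $s$ and $0$ at the other points of $\tau'$. So these functions are linearly independent. They lie in the $m$-th tensor power of the space of functions on $B$ with sum zero, which proves ($**$).

If $n\le3000$, then ($**$) with $B=A$ and $m=k$ gives $\delta\le e^{-k/3000}<1/(2d)$, a contradiction. So let $n>3000$. By Hoeffding's inequality, if $|B|\le75$, then the $B$-boxes of dimension greater than $k$ contain at most $e^{-d/800}n^d\le\eps n^d$ tuples in total.

Suppose that there are $12$ pairwise disjoint edges, and let $B$ be their union. A $B$-box of dimension $m\le k$ splits into products of $m$ edges. Order each of the $12$ edges from $a$ to $\sigma a$. By ($*$), $\tau'$ meets each product in an antichain. By Sperner's theorem, this antichain has at most $\binom m{\lfloor m/2\rfloor}\le2^m/\sqrt{m+1}$ elements. The dimension $K$ of the box of a random tuple is binomial with parameters $d$ and $24/n$, so $\mathbb E\,(K+1)^{-1}\le n/(24d)$. Therefore
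\[\delta\le\mathbb E\,(K+1)^{-1/2}+\eps\le\sqrt{\frac n{24d}}+\eps<\sqrt{\frac n{22d}}-2\eps\le\omega-2\eps,\]
a contradiction.

So there are no $12$ disjoint edges, and every orbit $\{a,\sigma a,\sigma^2a,\dots\}$ has at most $23$ elements. Choose an edge and, for each of its two elements, an edge avoiding that element. These three edges lie in a set $B$ with $\sigma B\subseteq B$ and $\beta:=|B|\le69$. A subset of $B$ that contains none of them has at most $\beta-2$ elements. So, by ($*$), a $B$-box of dimension one contains at most $\beta-2$ points of $\tau'$, which is one less than the bound in ($**$). Summing over all boxes, we get
\begin{align*}
|\tau'|&\le\sum_{m=0}^d\binom dm(\beta-1)^m(n-\beta)^{d-m}-d(n-\beta)^{d-1}+\eps n^d\\
&=q^d-d(n-\beta)^{d-1}+\eps n^d.
\end{align*}
If $n<d/2$, then $W\ge w_{d-1}\ge2q^d$, so $\delta\le\omega/2+\eps<\omega-2\eps$. If $n\ge d/2$, then
\[\frac{d(n-\beta)^{d-1}}{n^d}\ge\frac1{10}e^{-2\beta d/n}\ge\frac1{10}e^{-276}>3\eps,\]
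and $q^d\le W$ again gives $\delta<\omega-2\eps$. Both contradict \eqref{dense}.
\end{proof}

\subsection*{Counting generators in the flat case}
We need a version of \eqref{LYM} for the tuples that are not below a given one.

\begin{lemma}\label{chain}
Let $b\in A^d$ have rank $d$. Put $P=\{x\in A^d\mid x\not\le b\}$ and $w'_j=\binom dj(q^j-1)$. Then every antichain $\tau\subseteq P$ satisfies $\sum_{x\in\tau}1/w'_{|x|}\le1$.
\end{lemma}
\begin{proof}
It suffices to find a random chain whose $j$-th member is uniform among the $w'_j$ tuples of rank $j$ in $P$, for each $j\in[d]$. For such a uniform tuple $x$, the number of coordinates with $x_i\notin\{0,b_i\}$ has a distribution $\nu_j(u)$ proportional to $\binom ju(q-1)^u$, where $1\le u\le j$.

On $1\le u\le j+1$ the ratio $\nu_{j+1}(u)/\nu_j(u)$ is increasing and the ratio $\nu_{j+1}(u)/\nu_j(u-1)$ is decreasing, if division by zero is read as $\infty$. So $\nu_{j+1}$ lies stochastically between $\nu_j$ and its shift by one. Evaluate the quantile functions of all $\nu_j$ at one uniform random number. This gives variables $U_j$ with distribution $\nu_j$ and with $U_j\le U_{j+1}\le U_j+1$. We have $U_1=1$, and we put $U_0=0$.

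Start with the zero tuple and fill in the coordinates in an independent, uniformly random order. At step $j$, give the current coordinate $i$ the value $b_i$ if $U_j=U_{j-1}$, and a uniformly random value outside $\{0,b_i\}$ otherwise. By symmetry, this chain is as required.
\end{proof}

\begin{theorem}\label{generators}
Let $n,d\ge3$, and suppose that $n>10d$ or $d\ge10^6$. Let $g$ be a $(d+1)$-ary near unanimity function on $A$. Then every $g$-invariant relation $\varrho$ with an essential tuple satisfies $\gen_g(\varrho)\le F(n,d)$.
\end{theorem}
\begin{proof}
Suppose not, and let $b$ be essential for $\varrho\subseteq A^m$. By Lemma~\ref{BPlemma} we have $m\le d$. Append $d-m$ constant coordinates to a minimal generating set of $\varrho$. This gives an independent subset of $A^d$ with more than $F$ elements. By Lemmas~\ref{largen} and~\ref{larged}, $m=d$ and $\circ$ is flat, say with zero $0$. So $\circ$ is the meet of the flat order. By Lemma~\ref{absorb}(3), $b$ has rank $d$. By Lemma~\ref{absorb}(1), $\varrho$ contains all tuples $b[i\to0]$.

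Let $M$ be the set of maximal elements of $\varrho$. Choose a minimal set $E\subseteq\varrho\sm M$ such that $\tau=M\cup E$ generates $\varrho$. We will show that $|\tau|\le F$. Let $H$ consist of the members of $M$ of rank greater than $\ell$, and let $Y$ be the set of tuples of rank $\ell$ that are not below any member of $H$. Then $H\cup Y$ is an antichain. We claim that
\begin{equation}\label{low}
|\tau|\le|H|+\ell\,|Y|.
\end{equation}

Let $t\in E$. Then $t\notin R_t$, so $t$ has a certificate $I_t$. As $t$ lies strictly below a member of $M$, it has an entry $0$ in $I_t$. Hence $|I_t|\le\ell$ by Lemma~\ref{absorb}(3). Let $t^-$ agree with $t$ on $I_t$ and be $0$ elsewhere. The meet of the nonempty set $\{s\in\tau\sm\{t\}\mid s\ge t^-\}$ lies in $R_t$, so it differs from $t$ at some $i\in I_t$. Thus $t_i=0$, and all members of this set have the same entry $a\ne0$ at $i$. Choose $a'\notin\{0,a\}$ and put $t^+=t^-[i\to a']$. Then $|t^+|\le\ell$, and no member of $\tau$ is $\ge t^+$.

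For $t\in E$, consider the event that a random maximal chain contains both $t^-$ and $t^+$. For $t\in M\sm H$, consider the event that it contains $t$. These events are pairwise disjoint:
\begin{itemize}
\item Two members of $M$ do not lie on one chain.
\item If $s\in M$ lies on a chain through $t^-$ and $t^+$, then $s\ge t^+$ or $s\le t^-\le t$. Both are impossible.
\item Let the events of distinct $s,t\in E$ both occur, with $t^-\le s^-$. If $t^-<s^-$, then $t^+\le s^-\le s$, which is impossible. If $t^-=s^-$, then $t^+=s^+$, so the same coordinate $i$ was chosen for $s$ and $t$. Then $s_i=0$, whereas $s\ge t^-$ forces $s_i\ne0$.
\end{itemize}
Since $w_0\le\dots\le w_\ell$, each event has probability at least $1/(\ell w_\ell)$. Each of them implies that the member of rank $\ell$ of the chain lies in $Y$, and this has probability $|Y|/w_\ell$. This proves \eqref{low}.

Next, $\ell w_\ell<W$. For $n>10d$ this follows from $w_\ell\le10^{-(d-\ell)}W$ and $\ell\le d-\ell+2$. For $n\le10d$, the estimates \eqref{estimates} give even $\ell w_\ell\le d\eps n^d<W-2^d$.

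Let $n\ge d+1$. By \eqref{low} and \eqref{LYM},
\[\frac{|\tau|}W\le\sum_{x\in H}\frac1{w_{|x|}}+\frac{|Y|}{w_\ell}\le1.\]
For $n=d+1$ this says $|\tau|\le F$. For $n\ge d+2$, equality would force $Y$ to be empty and $H$ to consist of all tuples of rank $d$. But $b\notin H$, so $|\tau|\le W-1=F$.

Let $n\le d$, so that $d\ge10^6$, and use the notation of Lemma~\ref{chain}. Put $W'=\max_jw'_j$. As $w'_{d-1}-w'_d=(d-q)q^{d-1}-d+1\ge0$, we have $F=d+W'$. Also $\ell w'_\ell\le W-2^d\le W'$. Every $x<b$ is below some $b[i\to0]\in\varrho$, which has rank $d-1>\ell$. Hence $|H\sm P|\le d$ and $Y\subseteq P$. Lemma~\ref{chain} gives
\[\frac{|H\cap P|+\ell|Y|}{W'}\le\frac{|H\cap P|}{W'}+\frac{|Y|}{w'_\ell}\le1.\]
With \eqref{low} we obtain $|\tau|\le d+W'=F$.
\end{proof}

\section{Determining the threshold}\label{sec5}
Theorem~\ref{generators} does not cover the infinite families $n=2$ and $d=2$. We treat them first.

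\subsection*{Two-element structures}
\begin{proposition}\label{boolean}
For all $d\ge2$ we have $\kappa_d(2)=d+1$.
\end{proposition}
\begin{proof}
``$\le$'' Otherwise Proposition~\ref{reduction} gives a clone $C$ and a critical pair $(\varrho,b)$ with $\varrho\subseteq\{0,1\}^m$ and $\gen_C(\varrho)>d+1$. Then $3\le m\le d$. Let $g\in C$ be a near unanimity function of least arity, and put $h(x,y,z)=g(y,z,x,\dots,x)$. Then $h(x,x,y)=h(x,y,x)=x$. If $g$ is ternary, then $h(x,y,y)=y$. If not, $h(x,y,y)$ still is not identically $x$, since otherwise we could identify the first two variables of $g$. So $h(x,y,y)$ is one of $y$, $x\land y$, $x\lor y$.

Let $u_i=b[i\to1-b_i]\in\varrho$. For distinct $i,j,k$, the tuple $h(u_i,u_j,u_k)\in\varrho$ agrees with $b$ outside $i$. Hence $h(1-b_i,b_i,b_i)\ne b_i$ for all $i$. Up to duality, $h(x,y,y)=x\land y$ and $b=(1,\dots,1)$. The meets of $u_1,\dots,u_m$ then give all tuples other than $b$. So $\gen_C(\varrho)\le d$, a contradiction.

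``$\ge$'' For $d=2$, the majority function preserves all binary relations on $\{0,1\}$. The relation $\{0,1\}^2\sm\{(1,1)\}$ thus needs three generators. It is pp-definable from $\ne$ and $\{0,1\}^2\sm\{(0,0)\}$, so Proposition~\ref{converse} applies.

For $d\ge3$, take all relations $x_1+\dots+x_r=c$ over $\mathbb F_2$ with $r\le d$. They pp-define $x_1+\dots+x_{d+1}=0$, which has an essential tuple. By (P2) and Lemma~\ref{BPlemma}, this structure is not polymorphism-homogeneous. Let $f$ be a $d$-ary partial polymorphism and $\mathbf 1=(1,\dots,1)$. If a subset $S$ of the domain has sum $c\mathbf 1$, then $\sum_{x\in S}f(x)=c$. For $|S|\le d$ this holds by definition. For larger $S$ it follows by induction, because any $d$ vectors are linearly dependent modulo $\mathbf 1$. So $f$ extends to a linear form with value $1$ at $\mathbf 1$, and such a form is a polymorphism.
\end{proof}

\subsection*{Binary structures}
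We call $\{a\}\times A$ \emph{row} $a$ and $A\times\{a\}$ \emph{column} $a$. Independent sets, the relations $R_t$ and linked points are defined as in Section~\ref{sec4}.

\begin{lemma}\label{binary}
Let $n\ge3$, and let $C$ contain a ternary near unanimity function $g$. Then every critical pair $(\varrho,b)$ of $C$ satisfies $\gen_C(\varrho)<\max(6,q^2)$.
\end{lemma}
\begin{proof}
Suppose not. Then $\varrho$ is binary. We will find an element $0$ and a set $\tau\subseteq\varrho$ with the following properties, where $X$ is the union of row $0$ and column $0$:
\begin{enumerate}
\item $|\tau|=\max(6,q^2)$, $\varrho=\tau\cup X$, and $\varrho\ne A^2\sm\{b\}$;
\item $\varrho\sm\tau\subseteq\sg{\tau\sm\{t\}}_g$ for all $t\in\tau$;
\item $(b_1,0),(0,b_2)\in\tau$, and $\varrho\sm X$ has exactly one point $(b_1,c)$ in row $b_1$ and exactly one point $(r,b_2)$ in column $b_2$.
\end{enumerate}
This suffices. Indeed, $\tau\sm\{t\}$ is too small to generate $\varrho$ under $C$, so $\varrho\sm\{t\}=\sg{\tau\sm\{t\}}_C$ for all $t\in\tau$. Hence the formula
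\[\exists y,z\ \big((x_1,y)\in\varrho\sm\{(b_1,0)\}\land(z,y)\in\varrho\sm\{(r,c)\}\land(z,x_2)\in\varrho\sm\{(0,b_2)\}\big)\]
defines a $C$-invariant relation. This relation is $A^2\sm\{b\}$, contrary to the maximality of $\varrho$.

\smallskip
\emph{Let $n=3$.} After permuting the variables of $g$ and naming the elements, we have $g(0,1,2)=0$. So $(a,1)$, $(a,2)$ and any point of column $0$ generate $(a,0)$, and symmetrically. If $\varrho$ missed column $0$, it would be $A\times\{1,2\}$, which is generated by five points. So $\varrho$ meets column $0$, and likewise row $0$.

Put $T=\varrho\sm X$. If $|T|=4$, then $\varrho=A^2$, which is absurd. Suppose that $T=\{1,2\}^2\sm\{(e_1,e_2)\}$. Then $T$ and two more points generate $\varrho$. Namely, take $(e_1,0)$ and $(0,e_2)$ if both are in $\varrho$. If, say, $(e_1,0)\notin\varrho$, take a point of $\varrho$ in column $0$, preferably $(0,0)$, and one in row $0$, preferably $(0,e_2)$.

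So $|T|\le2$, and $\varrho$ contains at least three points of $X\sm\{(0,0)\}$. Any three such points generate $(0,0)$. Hence $\tau=\varrho\sm\{(0,0)\}$ generates $\varrho$, which forces $|T|=2$ and $X\subseteq\varrho$. The points of $T$ are not on one line, since the third point of that line would be redundant in $\tau$. Now (1)--(3) hold.

\smallskip
\emph{Let $n\ge4$.} Let $\tau$ be a minimal generating set of $\varrho$ under $g$, so $|\tau|\ge q^2$. Say that $v$ rows and $v'\le v$ columns contain at most one point of $\tau$. If each row had at most $n-2$ linked points, then $|\tau|\le(n-v)(n-2)+2v\le n(n-2)$. So some row $a$ has linked points with all values in $A\sm\{0\}$, for a suitable element $0$.

For $e\ne0$ put $N_e=\{y\mid(a,y)\in R_{(a,e)}\}$. Then $e\notin N_e\supseteq A\sm\{0,e\}$. The function $g$ maps any three distinct elements of $N_e\cup\{e\}$ into $N_e$, because $(a,e)$ can be replaced by another point of $\tau$ in column $e$. So $g$ is $0$ on any three distinct nonzero elements. Hence $N_e=A\sm\{e\}$ for all $e\ne0$, and $g$ is $0$ on any three distinct elements.

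It follows that a line contains at most $q$ points of $\tau$. As $2q<q^2-1$, no set $\tau\sm\{t\}$ is covered by two lines. By K\H{o}nig's theorem it contains three points in distinct rows and columns, and these generate $(0,0)$. Also, two of its points in a row, together with one of its points in a third column, generate the point with value $0$ of that row. The same holds with rows and columns exchanged. So $(0,0)\notin\tau$, and a line whose point with value $0$ is in $\tau$ contains at most two points of $\tau$.

Say that $\tau$ has $k$ points in row $0$ and $k'\le k$ points in column $0$. Counting by columns gives
\[q^2\le|\tau|\le k'+2k+(q-k)q\le q^2-k(q-3).\]
If $k=0$, then $\tau=A^2\sm X$, which generates $A^2$. So $q=3$, $k=k'$, $|\tau|=9$, and the count is tight for columns and for rows. Thus every line not contained in $X$ meets $\tau$ either in its three points outside $X$, or in one point of $X$ and one point outside $X$. By the preceding paragraph, every set $\tau\sm\{t\}$ generates $X\sm\tau$. The down-set $\tau\cup X$ is $g$-invariant, so it equals $\varrho$. Now (1)--(3) follow.
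\end{proof}

\subsection*{The exact values}
\begin{theorem}\label{main}
Let $n,d\ge2$, and let $F(n,d)$ be as in \eqref{F}.
\begin{enumerate}
\item If $n\ge3$, then $\kappa_d(n)\ge F(n,d)$, with equality whenever $n>10d$ or $d\ge10^6$.
\item $\kappa_d(2)=d+1$.
\item $\kappa_2(3)=5$, and $\kappa_2(n)=n(n-2)$ for all $n\ge4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) is Proposition~\ref{boolean}. The lower bounds in (1) and (3) are in Proposition~\ref{lower}. The upper bounds follow from Proposition~\ref{reduction}, together with Theorem~\ref{generators} for $d\ge3$ and Lemma~\ref{binary} for $d=2$.
\end{proof}

\begin{corollary}\label{clones}
Let $n\ge3$ and $d\ge2$. Then $\lambda_d(n)\ge F(n,d)$, with equality whenever $n>10d$ or $d\ge10^6$.
\end{corollary}
\begin{proof}
The inequality is in Proposition~\ref{lower}, and for $d=2$ the equality is Lakser's theorem. Let $d\ge3$, let $C$ contain a $(d+1)$-ary near unanimity function $g$, and let $C'$ be generated by the $F$-ary members of $C$. Then $g\in C'$. If $C'\ne C$, then Lemma~\ref{BPlemma} gives a $C'$-invariant relation $\varrho$ with an essential tuple $b\in\sg\varrho_C$. By Theorem~\ref{generators}, $\varrho=\sg\tau_g$ with $|\tau|\le F$. But then $b\in\sg\tau_C=\sg\tau_{C'}=\varrho$, a contradiction.
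\end{proof}

\begin{remark}
For $3\le n\le d+1$ we have $F(n,d)\ge d(n-1)^{d-1}\ge(n-1)^d$. So Kerkhoff's formula $\lambda_d(n)=(n-1)^d-1$ fails for all these pairs; for example, $\lambda_3(3)\ge12$. It holds for all but finitely many pairs with $n\ge d+2$. For fixed $n\ge3$ and $d\to\infty$, Stirling's formula gives
\[\kappa_d(n)=\lambda_d(n)\sim\frac{n^{d+1}}{\sqrt{2\pi(n-1)d}}.\]
We have not optimized the constants $10$ and $10^6$, and we do not know whether $(3,2)$ is the only pair with $\kappa_d(n)>F(n,d)$.
\end{remark}

\section{Deciding polymorphism-homogeneity}\label{sec6}
By Theorem~\ref{main}, a test that inspects the partial polymorphisms of one arity has to work with very large powers of the structure. We now avoid these powers. The argument rests on the known connection between near unanimity functions and consistency of constraints; cf.\ \cite{JCC}.

A \emph{section} of $\bA$ is a set $\{c\in A\mid\bA\models\varphi(\bar a,c)\}$, where $\bar a$ is a tuple over $A$ and $\varphi(\bar x,y)$ is an atomic formula in which $y$ occurs.

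\begin{lemma}\label{helly}
A finite structure $\bA$ with relations of arity at most $d$ is polymorphism-homogeneous if and only if the following conditions hold.
\begin{enumerate}
\item A family of sections has a common element whenever any $d$ or fewer of its members have one.
\item Let $\varphi_1,\dots,\varphi_r$, $r\le d$, be atomic formulae containing $y$. If $\psi(\bar x)=\exists y\,(\varphi_1\land\dots\land\varphi_r)$ is satisfiable in $\bA$, then in $\bA$ it is equivalent to the conjunction of all atomic formulae in $\bar x$ that it implies.
\end{enumerate}
\end{lemma}
\begin{proof}
``$\Rightarrow$'' By (P2) there is a $(d+1)$-ary near unanimity polymorphism $g$. Being idempotent, it preserves all sections. Suppose that a minimal family of sections with empty intersection has more than $d$ members. Choose $c_i$ in all members but the $i$-th. Then $g(c_1,\dots,c_{d+1})$ lies in all members, a contradiction. This proves (1). Condition (2) follows from (P3), applied to the relation defined by $\psi$.

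``$\Leftarrow$'' It suffices to extend a $k$-ary partial polymorphism $f$ to one more point $c\in A^k$. Each atomic statement $\varphi(\bar a,c)$ that is true in $\bA^k$, with $\bar a$ from the domain of $f$, requires the new value to lie in the section defined by $\varphi(f(\bar a),y)$. Take at most $d$ of these statements and form $\psi$ as in (2). It holds for $\bar a$ in each of the $k$ coordinates. So its atomic consequences hold for $\bar a$ in $\bA^k$, and hence for $f(\bar a)$ in $\bA$. By (2), the chosen sections intersect. By (1), all the required sections have a common element, which we take as $f(c)$.
\end{proof}

\begin{theorem}
For each fixed $d$, it can be decided in polynomial time whether a finite structure with relations of arity at most $d$ is polymorphism-homogeneous. Here the carrier and the relations are given as lists.
\end{theorem}
\begin{proof}
There are polynomially many sections. By a theorem of Berge and Duchet \cite{BD}, condition (1) of Lemma~\ref{helly} holds if and only if, for every $(d+1)$-element set $S\subseteq A$, the sections containing at least $d$ elements of $S$ have a common element. This can be checked in polynomial time. Up to renaming variables, condition (2) concerns polynomially many formulae, each with at most $d(d-1)$ free variables. So it can be checked by direct evaluation.
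\end{proof}

\end{document}
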